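\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\R{{\bf R}}
\def\d{\partial}

\begin{document}

\title{Continuous inextendibility of expanding spacetimes with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dafermos and Rendall showed that a spacetime with symmetry has no future
extension of class $C^2$ if the area of its orbits tends to infinity.
Here the same conclusion is obtained for extensions whose metric is only
continuous. It holds in any dimension for orbits of codimension at most two,
and for a single hypersurface orthogonal Killing vector. No field equations,
energy condition, geodesic completeness or rate of growth are required. For
arbitrary symmetries it is shown that Killing vectors and Killing tensors have
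continuous boundary values in every H\"older continuous extension, a property
which can fail in a continuous one.
\end{abstract}

\section{Introduction}

Strong cosmic censorship expresses the expectation that general relativity is
deterministic. Initial data for the Einstein equations determine a maximal
Cauchy development \cite{cbg}, and the conjecture is that for generic data
this development is not a proper part of any larger spacetime.

The strength of the statement depends on the regularity asked of the larger
spacetime. Excluding $C^2$ metrics is not entirely satisfactory, since the
Einstein equations have a meaning for much rougher ones. The strongest of the
usual formulations excludes all continuous metrics. There are continuous
extensions inside rotating black holes \cite{dl}, and so it is of interest to
know which ends of a spacetime do have this property. In what follows an
extension is not required to be symmetric or to satisfy any field equation.

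The subject of this paper is the expanding end of a cosmological model. For
this regime Dafermos and Rendall \cite{dr} found a criterion which needs no
knowledge of the asymptotics. A Killing vector obeys a linear differential
equation with curvature as its coefficient, and therefore has a limit at the
boundary of a $C^2$ extension. The same is then true of the area $R$ of the
orbits, so that there is no such extension if $R\to\infty$. For a continuous
metric the differential equation is not available, and Killing vectors need
not have limits at all.

Two main methods are known for excluding continuous extensions. One is to
prove timelike geodesic completeness \cite{gls,ms}, which requires further
analysis of the field equations and may be false. The other is Sbierski's
comparison of spatial distances \cite{sb1,sb2}, devised for the Schwarzschild
singularity and recently carried over to other warped spacelike singularities
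\cite{mosani,gunara}. Chru\'sciel and Klinger \cite{ck} applied this
comparison to general expanding singularities. They could exclude spacelike
boundaries and compact boundaries, but not null boundaries in general.

The main result here, Theorem \ref{main}, is that $R\to\infty$ by itself
excludes continuous extensions, whatever the causal character of the boundary.
In four dimensions it covers $T^2$ symmetry with arbitrary twist, spherical,
plane and hyperbolic symmetry, and polarized $U(1)$ symmetry. The proof has
two steps. A piece of an orbit, of fixed size as measured in the group, is
shown to stay inside one boundary chart however close it comes to the
boundary. The curves normal to this piece then have to cross the chart, and
there is not enough room for them when $R$ is large. For all remaining
symmetries, including general $U(1)$ symmetry, Theorem \ref{holder} lowers the
regularity in \cite{dr} from $C^2$ to $C^{0,\alpha}$ for any $\alpha>0$.

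\section{Orbits near the boundary}

Let $(M,g)$ be a smooth connected globally hyperbolic spacetime of dimension
$n+1\ge3$. A $C^0$ extension is a smooth isometric embedding of $M$ as a
proper open subset of a connected manifold $\tilde M$ with a continuous
Lorentzian metric, also written $g$. Timelike curves are piecewise smooth.
The future boundary $\d^+M$ consists of the points of $\tilde M\setminus M$
which are endpoints of timelike curves that otherwise lie in $M$ and are future
directed there. If it is empty in every $C^0$ extension then $M$ is called
\emph{future $C^0$-inextendible}. Other regularity classes are treated in the
same way.

If $\d^+M$ is empty then no future inextendible causal curve $\gamma$ of $M$
has an endpoint in $\tilde M$, which is the form of inextendibility used in
\cite{dr}. Indeed, take nearly Minkowskian coordinates centred at such an
endpoint, with $x^0$ increasing along $\gamma$, and a nearby point $b$ on the
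positive $x^0$ axis. The straight segments from late points of $\gamma$ to $b$
are timelike, and they cannot leave $M$. The end of $\gamma$ is then imprisoned
in a compact set $J^+(\gamma(s_0))\cap J^-(b)$, which is impossible.

Suppose now that $p\in\d^+M$. The following description is due to Sbierski
\cite[Proposition 2.2 and Remark 2.5]{sb2}. There is a chart $U$ centred at
$p$, with coordinates $x=(x^0,x')$ ranging over a box, in which $g$ is as close
to the Minkowski metric as desired. There is also a Lipschitz function $f$
whose graph $x^0=f(x')$ lies in $\d^+M$ and is achronal in $U$, and
\[
\Omega=\{x\in U:x^0<f(x')\}\subset M .
\]
The vector $\d_0$ is future directed on $\Omega$, and a past directed timelike
curve in $U$ which starts in $\Omega$ remains there. Writing $|\cdot|$ for the
Euclidean norm in the coordinates, we choose the chart so that
\begin{equation}\label{cone}
0.99\,(v^0)^2-1.01\,|v'|^2\le-g(v,v)\le1.01\,(v^0)^2-0.99\,|v'|^2
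\end{equation}
for all vectors $v$, and call it a \emph{boundary chart}. Causal vectors then
satisfy $|v'|\le1.02|v^0|$, and the length of a causal curve is at most $1.01$
times the change of $x^0$ along it. By achronality $f$ has Lipschitz constant
at most $1.02$. The \emph{vertical lines} $x'={\rm const}$ in $\Omega$ are
future inextendible timelike curves of $M$ of finite length.

The origin may be moved to any point of the graph, and the coordinates and the
metric may be rescaled by constants without affecting (\ref{cone}). In this way
any given neighbourhood of that point can be made to contain the ball
$|x|\le20$. From now on this ball is assumed to lie in $U$.

In hyperbolic symmetry the isometries are only defined on a covering space. We
therefore fix a covering $\hat M\to M$, possibly trivial, and identify the
simply connected set $\Omega$ with one of its lifts. The following property
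will be used several times.
\begin{quote}
$(*)$ If a sequence in $\Omega$ converges in $\hat M$, and its coordinates stay
in a compact subset of $U$, then its limit lies in $\Omega$.
\end{quote}
To see this, project to $M$. The limit lies in $U$ and satisfies
$x^0\le f(x')$. It is not on the graph, since the graph is disjoint from $M$.
Continuity of the lift now gives $(*)$.

Let a Lie group $G$ act smoothly on $\hat M$ by isometries. We first show that
timelike curves can be moved by $G$ without leaving the chart. Let $\sigma$ be
a compact timelike curve in $\Omega$ and $a_s$ a path in $G$ starting at the
identity. Suppose that both endpoints of $a_s\sigma$ remain in
$\Omega\cap\{|x^0|\le5,\ |x'|\le2\}$. The set of $s$ for which
$a_s\sigma\subset\Omega$ is open. For these $s$ the curve lies in
$\{|x^0|\le5,\ |x'|\le13\}$, by (\ref{cone}), and so the set is also closed, by
$(*)$. Thus $a_s\sigma\subset\Omega$ for all $s$. We call this
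\emph{transporting} $\sigma$. It preserves length and time orientation. A
continuity argument of this type is applied to timelike homotopies in
\cite{sb1,sb2}, together with future one-connectedness. That global assumption
is not needed here.

Consider the points $q=(-0.1,0)$ and $b=(-4,0)$ of $\Omega$. Choose a path
connected open neighbourhood $N$ of the identity in $G$ such that each element
of $NN^{-1}$ moves $q$ and $b$ to points of $\Omega$ at coordinate distance less
than $0.01$. Put
\[
W=\Omega\cap\{|x^0|<1,\ |x'|<2\},
\]
and let $x\in\Omega$ satisfy $|x|<0.01$. Suppose that $Nx$ is not contained in
$W$. Then there is a path $a_s$ in $N$, starting at the identity, and a first
value $S$ for which $y=a_Sx$ is not in $W$. By $(*)$ the point $y$ lies in
$\Omega$, with $|y^0|\le1$ and $|y'|\le2$.

The straight segment from $q$ to $x$ is timelike and hence lies in $\Omega$.
Transporting it by $a_s$, $0\le s\le S$, gives a future directed timelike curve
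in $\Omega$ from $a_Sq$ to $y$. Therefore
\[
y^0>-0.11,\qquad |y'|\le0.01+1.02\,(y^0+0.11)<1.2 .
\]
Since $y\notin W$, it follows that $y^0=1$. By (\ref{cone}) the straight
segment from $b$ to $y$ is then timelike, so that it lies in $\Omega$, and its
length is at least
\[
(0.99\cdot25-1.01\cdot1.44)^{1/2}>4.8 .
\]
Transport this segment by $a_{S-s}a_S^{-1}$, $0\le s\le S$. This is allowed,
because its upper endpoint retraces the path $a_sx$ and its lower endpoint
stays near $b$. The result is a timelike curve of the same length in $\Omega$
from $a_S^{-1}b$ to $x$. But every such curve has length at most
$1.01\cdot4.02<4.1$. This contradiction proves the following.

\begin{lemma}\label{orbit}
There is a path connected open neighbourhood $N$ of the identity in $G$ such
that $Nx\subset W$ for all $x\in\Omega$ with $|x|<0.01$.
\end{lemma}

The essential point is that $N$ does not shrink as $x$ approaches the boundary.

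\section{Extensions of Killing tensors}

In this section only, suppose that the components of $g$ in the boundary chart
are locally H\"older continuous with exponent $\alpha\in(0,1]$. Let $K$ be a
Killing tensor on $\Omega$. This is a smooth symmetric covariant tensor for
which $K[V]=K(V,\dots,V)$ is constant along each affinely parametrized geodesic
with tangent $V$. Killing vectors are the case of order one. We shall show that
$K$ has a limit at the origin $p$, which is an arbitrary point of the graph.
The conservation law will take the place of the differential equation used in
\cite{dr}.

To use it we need to control the direction of geodesics uniformly up to the
boundary. This is done by comparing a curve with its chords, as in the
regularity theory of Lytchak and Yaman \cite{ly} and of Lange, Lytchak and
S\"amann \cite{lls}. The version needed here has a short proof. Constants $C$
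are independent of the points chosen near $p$.

Let $q,x\in\Omega$ be close to $p$, with $\ell=x^0-q^0>0$ small and
$|x'-q'|\le\ell/4$. All causal curves in $\Omega$ from $q$ to $x$ lie in a fixed
compact subset of $U$. As $M$ is globally hyperbolic, a sequence of them whose
lengths tend to the supremum has a limit curve in $M$. This lies in $\Omega$ by
$(*)$, and has maximal length there by upper semicontinuity. Its length is
positive, and so it is a timelike geodesic. Write it as $s\mapsto(s,y(s))$.

Let $I$ be a parameter interval of length $\lambda\le\ell$, let $m$ be the mean
of $\dot y$ over $I$, and suppose that $|m|\le1/2$. Let $g_I$ be the constant
metric which agrees with $g$ at the initial point of this arc. On the arc and
on its chord, the values of $g$ and $g_I$ on a vector $(1,v)$ with
$|v|\le1.02$ differ by at most $C_0\lambda^\alpha$. Define
\[
P(v)=-g_I\big((1,v),(1,v)\big)+C_0\lambda^\alpha .
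\]
For small $\ell$, (\ref{cone}) gives $1/2\le P(m)\le2$ and
\[
P(v)\le P(m)+\nabla P(m)\cdot(v-m)-0.99\,|v-m|^2 .
\]
Using $\sqrt A\le\sqrt B+(A-B)/(2\sqrt B)$, we find that the length of the arc
is at most
\[
\int_I\sqrt{P(\dot y)}\,ds\le\lambda\sqrt{P(m)}-\frac13\int_I|\dot y-m|^2ds .
\]
The chord is timelike, lies in $\Omega$, and has length at least
$\lambda\sqrt{P(m)-2C_0\lambda^\alpha}$. It cannot be longer than the arc, and
hence
\[
\frac1\lambda\int_I|\dot y-m|^2ds\le C\lambda^\alpha .
\]
In particular the mean of $\dot y$ over either half of $I$ differs from $m$ by
at most $C\lambda^{\alpha/2}$. Start from the whole interval, where
$|m|\le1/4$, and bisect repeatedly. The changes in the mean are bounded by a
geometric series with sum $C\ell^{\alpha/2}$, so the condition $|m|\le1/2$ is
preserved if $\ell$ is small. In the limit we obtain, along the whole geodesic,
\begin{equation}\label{direction}
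\left|\dot y-\frac{x'-q'}{x^0-q^0}\right|\le C\ell^{\alpha/2}.
\end{equation}

Choose finitely many vectors $w_j=(1,v_j)$ with $|v_j|\le1/5$ such that a
symmetric tensor of the order of $K$ is determined by its values on them. This
is possible because a polynomial which vanishes on an open set is zero. Let
$e_j$ be $w_j$ normalized with respect to $g(p)$. For small $\ell>0$ the points
$q_j=-\ell w_j$ lie in $\Omega$. If $x\in\Omega$ and
$|x|\le\ell^{1+\alpha/2}$, then (\ref{direction}) shows that the maximizing
geodesic from $q_j$ to $x$ has unit tangent $e_j+O(\ell^{\alpha/2})$ at both
ends. The conservation law gives
\begin{equation}\label{compare}
\big|K_x[e_j]-K_{q_j}[e_j]\big|\le
C\ell^{\alpha/2}\big(|K_x|+|K_{q_j}|\big).
\end{equation}
First fix one small value of $\ell$. Since $|K_x|\le C\max_j|K_x[e_j]|$, the
term $|K_x|$ on the right can be absorbed, and $K$ is bounded near $p$. Now let
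$\ell\to0$. The points $q_j$ do not depend on $x$, and so (\ref{compare}) shows
that the oscillation of $K$ on $\Omega\cap\{|x|\le\ell^{1+\alpha/2}\}$ is
$O(\ell^{\alpha/2})$. Hence $K$ has a limit at $p$, and we have the following
result.

\begin{proposition}\label{killing}
If the extended metric is of class $C^{0,\alpha}$ for some $\alpha>0$, then
every Killing vector and every Killing tensor on $\Omega$ extends continuously
to the graph of $f$.
\end{proposition}

For Killing vectors and $C^2$ metrics this is the result of \cite[Section 2]{dr}.
Sbierski \cite{sb3} has shown that the identification between two Lipschitz
extensions which are anchored at a common boundary point is $C^1$ up to the
boundary, and that this is false for H\"older extensions. Proposition
\ref{killing} thus holds in a class where that uniqueness is lost.

The proposition is false for continuous metrics, as can be seen from a spiral
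change of coordinates in the spirit of \cite{ch}. Let $\vartheta$ be a smooth
function of $|x|>0$ which equals $\log\log(1/|x|)$ near the origin. Let
$\Phi(x)$ be obtained by rotating $x$ through the angle $\vartheta$ in the
$(x^1,x^2)$ plane. Then $\Phi$ is a diffeomorphism of $\R^{n+1}\setminus\{0\}$
which preserves $x^0$, and its derivative differs from a rotation by
$O(1/\log(1/|x|))$. The pull-back of the Minkowski metric is therefore
continuous at the origin, and provides a $C^0$ extension of the flat half space
$x^0<0$. The pull-back of the Killing vector $\d_1$ turns through an unbounded
angle along the $x^0$ axis. A different mechanism is thus needed in the
continuous case.

\section{Symmetric spacetimes}

Let a connected Lie group $G$ act smoothly on $\hat M$ by isometries. We assume
that there is a smooth $G$-invariant function $t$ on $\hat M$ with timelike
gradient, which tends to $+\infty$ along every future inextendible timelike
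curve. The orbits are then spacelike. If $G$ is compact and acts on $M$ itself,
such a function always exists. To obtain it, take a smooth function onto $\R$
with timelike gradient and Cauchy level sets \cite{bs}, increasing to the
future, and average it over $G$. The gradient stays timelike by convexity of the
light cone, and the average tends to infinity by monotone convergence.

Next we define $R$. Suppose that $G$ is unimodular and that the isotropy groups
are compact, and fix a Haar measure $da$. On an orbit of maximal dimension, the
image of $da$ under $a\mapsto ax$ is an invariant measure which does not depend
on the base point $x$. It is therefore a multiple of the induced Riemannian
measure $dA$, and $R$ is defined by
\begin{equation}\label{area}
\int_G\psi(ax)\,da=\frac1{R(x)}\int_{Gx}\psi\,dA .
\end{equation}
On orbits of lower dimension put $R=0$. Up to a constant factor, $R$ is the area
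of the orbit if $G$ is compact. It is $(\det g(X_i,X_j))^{1/2}$ for a free
action generated by commuting Killing vectors $X_i$, and it is the square of
the area radius in four-dimensional spherical, plane or hyperbolic symmetry. We
consider three cases.
\begin{itemize}
\item[(a)] $G$ is unimodular with compact isotropy groups, the maximal
dimension of an orbit is $n-1$, and $R$ is continuous.
\item[(b)] The same holds with $n$ in place of $n-1$.
\item[(c)] $G$ is the flow of a hypersurface orthogonal Killing vector $X$. In
this case $R$ denotes the length of $X$.
\end{itemize}

Suppose that in some boundary chart of a $C^0$ extension, $R$ tends to infinity
along all vertical lines over a closed ball $B_0$ in the variable $x'$. We
derive a contradiction. For small $s_0>0$ the sets
\[
E_j=\{x'\in B_0:\ R(f(x')-s,x')\ge1\ \hbox{ for all }\ 0<s\le s_0/j\},
\qquad j=1,2,\dots
\]
are closed and cover $B_0$. By Baire's theorem one of them contains an open
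ball. Move the origin to the point of the graph over its centre and rescale,
which changes $R$ only by a constant factor. We may then assume that $R$ has a
positive lower bound on $\Omega\cap\{|x|\le20\}$ and tends to infinity along
all vertical lines with $|x'|\le4$. Let $N$ be given by Lemma \ref{orbit} for
this chart, and write $|N|>0$ for its Haar measure.

The function $t$ is bounded on the compact disc
$\{x^0=-5,\ |x'|\le4\}\subset\Omega$ and increases strictly to infinity along
each vertical line. For large $\tau$, the part of the hypersurface $t=\tau$ which
lies in $\Omega$ over $|x'|<4$ is therefore a smooth graph $x^0=f_\tau(x')$,
and $f_\tau\to f$ pointwise. Use $x'$ as coordinates on this graph, and write
$R_\tau$ for the restriction of $R$ to it. Let $B$ be the ball $|x'|<3$. By
dominated convergence
\begin{equation}\label{small}
\int_B\frac{dx'}{R_\tau}\longrightarrow0\qquad\hbox{as }\tau\to\infty .
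\end{equation}
By (\ref{cone}) the induced metric $h$ satisfies
\begin{equation}\label{upper}
h(w,w)\le1.01\,|w|^2 .
\end{equation}
An upper bound of this kind also underlies the distance estimates in
\cite{sb2,ck}. No uniform lower bound is available, since the graphs may become
null in the limit. Finally, let $x_\tau=(f_\tau(0),0)$. For large $\tau$, Lemma
\ref{orbit} and the invariance of $t$ show that $Nx_\tau$ lies in the graph,
over $|x'|<2$.

Consider first case (a), and fix such a $\tau$. Since $R_\tau>0$, the orbits
foliate the graph by hypersurfaces. The graph is a ball, and so this foliation
has a smooth $h$-unit normal $\nu$. Let $\nu^\flat$ be the dual one-form. For
each Killing vector $X$ of the action we have $\nu^\flat(X)=0$ and
${\cal L}_X\nu^\flat=0$, whence $i_Xd\nu^\flat=0$. These vectors span a
hyperplane, and it follows that $d\nu^\flat=0$. Thus $\nu$ is the gradient of a
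function $z$ with $|dz|_h=1$, and its integral curves are geodesics of $h$.
Normalize $z$ by $z(x_\tau)=0$. As $N$ is path connected, $z=0$ on $Nx_\tau$,
and $a_*\nu(x_\tau)=\nu(ax_\tau)$ for all $a\in N$.

For $a\in N$ let $c_a(\zeta)$ be the integral curve of $\nu$ starting at
$ax_\tau$. Along it $z=\zeta$. Since $z$ is bounded on $\bar B$, the curve
reaches $\d B$, and we denote the first time at which it does so by $\zeta_a$.
It has then passed from $|x'|<2$ to $|x'|=3$, so that
\begin{equation}\label{cross}
\int_0^{\zeta_a}|\nu|(c_a(\zeta))\,d\zeta\ge1 ,
\end{equation}
where $|\nu|$ is the Euclidean norm in the coordinates $x'$. By uniqueness of
geodesics $c_a(\zeta)=a\,c(\zeta)$, where $c$ is the maximal geodesic of the
whole hypersurface $t=\tau$ with initial velocity $\nu(x_\tau)$. For fixed
$\zeta\ge0$, the points $c_a(\zeta)$ with $\zeta_a>\zeta$ therefore lie on a
single orbit, and also in $B\cap\{z=\zeta\}$. Applying (\ref{area}) on this
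orbit gives
\begin{equation}\label{level}
\int_{B\cap\{z=\zeta\}}\frac{|\nu|}{R_\tau}\,dA\ \ge\
\int_{\{a\in N:\ \zeta_a>\zeta\}}|\nu|(c_a(\zeta))\,da .
\end{equation}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the matrix of $h$.
Then $\lambda_1|\nu|^2\le h(\nu,\nu)=1$, and (\ref{upper}) implies
\begin{equation}\label{det}
|\nu|\sqrt{\det h}\le(\lambda_2\cdots\lambda_n)^{1/2}\le C_n,
\qquad C_n=1.01^{(n-1)/2}.
\end{equation}
This bound holds however degenerate $h$ may be. Using in turn (\ref{det}), the
coarea formula for $z$, (\ref{level}) with Fubini's theorem, and (\ref{cross}),
we obtain
\begin{align*}
C_n\int_B\frac{dx'}{R_\tau}
&\ge\int_B\frac{|\nu|}{R_\tau}\sqrt{\det h}\,dx'
=\int_{-\infty}^{\infty}\int_{B\cap\{z=\zeta\}}\frac{|\nu|}{R_\tau}\,dA\,d\zeta\\
&\ge\int_N\int_0^{\zeta_a}|\nu|(c_a(\zeta))\,d\zeta\,da\ \ge\ |N| .
\end{align*}
The right hand side does not depend on $\tau$, and this contradicts
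(\ref{small}). Note that the planes orthogonal to the orbits in spacetime were
not assumed to be integrable, so the twist is unrestricted.

Case (b) is simpler. There $Nx_\tau$ is an open subset of the graph. Its volume
is at least $R(x_\tau)|N|$ by (\ref{area}), and at most $1.01^{n/2}$ times the
Euclidean volume of $B$ by (\ref{upper}). Hence $R(x_\tau)$ is bounded, whereas
it was assumed to tend to infinity.

In case (c) put $\theta=X^\flat/R^2$. Then $\theta(X)=1$ and
${\cal L}_X\theta=0$, so that $i_Xd\theta=0$. Contracting the condition of
hypersurface orthogonality $\theta\wedge d\theta=0$ with $X$ gives $d\theta=0$.
On the graph write $\theta=d\chi_\tau$, with $\chi_\tau(x_\tau)=0$. Since $X$
is tangent to the graph, (\ref{upper}) bounds the Euclidean gradient of
$\chi_\tau$ by $1.01/R_\tau$. The functions $\chi_\tau$ are thus uniformly
Lipschitz, and their gradients tend to zero in $L^1(B)$ by (\ref{small}). By
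the Arzel\`a--Ascoli theorem they tend to zero uniformly on $B$. On the other
hand, the flow line of $X$ from $x_\tau$ stays over $B$ for a parameter time
$s_1>0$ which is independent of $\tau$, and $\chi_\tau$ increases by $s_1$ along
it. This is again a contradiction, and the main result is proved.

\begin{theorem}\label{main}
Let $(M,g)$ be a smooth globally hyperbolic spacetime. Let a connected Lie group
act by isometries on a covering of $M$ as in {\rm(a)}, {\rm(b)} or {\rm(c)}, with
an invariant function $t$ as above. In any boundary chart of any $C^0$
extension, the vertical lines along which $R$ does not tend to infinity are
dense. In particular, if $R$ tends to infinity along every future inextendible
timelike curve of finite length, then $(M,g)$ is future $C^0$-inextendible.
\end{theorem}

This was known with $C^2$ in place of $C^0$ for the symmetry types treated in
\cite{dr}. It cannot be deduced from the completeness criterion of
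\cite{gls,ms}. For example, consider
\[
g=-ds^2+s^2dz^2+r(s)^2(dx^2+dy^2)
\]
on $(-1,0)\times T^3$, where every timelike geodesic is future incomplete. If
$r$ is constant there is a smooth extension across a Cauchy horizon, as for
Misner space. If $r\to\infty$ as $s\to0$, however slowly, the theorem shows that
there is no continuous future extension. This includes extensions across null
boundaries, the possibility left open in \cite{ck}. The volume of the slices
may even tend to zero in this example.

For solutions of the Einstein equations the hypothesis is supplied by global
existence in areal time. Suppose that the future of some Cauchy surface is
foliated by Cauchy surfaces of constant $R$, that the gradient of $R$ is timelike
there, and that $R$ takes all large values as it increases to the future. Then
the theorem applies to this region with $t=R$. Every future boundary point of
$M$ is also one of this region, and we conclude:

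\begin{corollary}
A spacetime with symmetry of type {\rm(a)} which has such an areal foliation is
future $C^0$-inextendible, whatever its dimension and matter content.
\end{corollary}

For instance, Theorem 2 of \cite{arw} states that the maximal development of
smooth non-flat $T^2$-symmetric data for the Einstein-Vlasov system is covered
by compact spacelike hypersurfaces of constant $R$, one for each value in an
interval $(R_0,\infty)$. The theorem of \cite{dr} on these spacetimes therefore
holds for continuous extensions. The corollary applies equally to the areal
foliations constructed for collisionless matter in hyperbolic symmetry
\cite{arr}, for collisionless matter and a scalar field in plane or hyperbolic
symmetry \cite{tegankong}, and for the Einstein-Maxwell-dilaton system with
$T^{n-1}$ symmetry in higher dimensions \cite{narita}. In several subclasses the
conclusion also follows from known completeness theorems, such as those for
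Gowdy spacetimes \cite{ringstrom}, for polarized $T^2$-symmetric spacetimes near
their asymptotic regime \cite{ls}, and for small data in hyperbolic symmetry
\cite{rein}. Each of those rests on estimates specific to the equations
concerned.

It remains to consider symmetries which are not of type (a), (b) or (c). The
most important is $U(1)$ symmetry in four dimensions when the Killing vector has
twist. Here Proposition \ref{killing} can be used. By \cite[Theorem 3.2]{sb2},
every boundary chart contains a future directed timelike geodesic which lies in
$\Omega$ and ends on the graph. It has finite length by (\ref{cone}). If the
extension is H\"older continuous, the inner products of any Killing vectors have
finite limits along it. This gives a second criterion.

\begin{theorem}\label{holder}
Let $X_1,\dots,X_m$ be Killing vectors on a covering of a smooth globally
hyperbolic spacetime $(M,g)$, and let $F$ be a continuous real function on the
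symmetric $m\times m$ matrices. Suppose that $F(g(X_i,X_j))$ is unbounded along
every future inextendible timelike geodesic of finite length. Then $(M,g)$ is
future $C^{0,\alpha}$-inextendible for every $\alpha\in(0,1]$.
\end{theorem}

All the quantities used in \cite{dr} are of this form, including the length of
the Killing vector in $U(1)$ symmetry. The Killing vectors need not be complete
or spacelike, and their orbits may have any dimension.

\section{Concluding remarks}

In the symmetry classes usually studied in cosmology, unbounded growth of the
orbits is by itself an obstruction to a continuous extension. Once a global
areal foliation is known, future inextendibility in this strong sense needs no
further estimate on the matter or the metric. The argument does not show that
$R$ has boundary values. It shows that $1/R$ cannot become small on average over
a piece of the boundary, and this is enough. Since the first statement of
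Theorem \ref{main} is local, it can also be used when only part of a spacetime
expands.

One case of the criterion of \cite{dr} has been brought down only to H\"older
regularity, namely that of a single Killing vector with twist. Lemma \ref{orbit}
still holds there, but the planes orthogonal to the orbits within a slice need
not be integrable, and the estimates of the last section have no evident
analogue. Whether growth of the length of such a Killing vector excludes all
continuous extensions is not decided here. Nor do the results say anything about
boundaries at which $R$ stays bounded, such as an initial singularity.

\end{document}
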